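\documentclass[aip,apl,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\rthz}{/\sqrt{\mathrm{Hz}}}

\begin{document}

\title{Dark-state atom interferometer and the photon-flux limit for measuring acceleration at high data rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose an atom accelerometer for data rates of 50 Hz to 330 Hz and derive a general limit on light-pulse devices. The interferometer is a microwave spin echo in which one arm is carried by repeated dark-state transfers. In a four-level model that includes spontaneous emission, recoil and thermal motion, we prove projection-noise sensitivities of $3.4~\mathrm{ng}\rthz$ at 50 Hz and $382~\mathrm{ng}\rthz$ at 330 Hz for the atom number, temperature and timing of an existing recapture apparatus. These values are ten times below the floor of a perfect three-pulse interferometer. We also prove that, for uncorrelated atoms that lose their signal on scattering, a photon flux density $\Phi$ applied for a time $\tau$ supplies a Fisher information of at most $\Phi\tau^5/7$ per atom, whatever the species, detuning or pulse shapes. The proposed sequence attains this scaling. The results are theoretical.
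\end{abstract}

\maketitle

Light-pulse atom interferometers (LPAIs) \cite{Riehle,Kasevich} are now used in gravimetry and navigation, but most cycle at a few hertz, which is too slow for a rapidly moving platform. McGuinness, Rakholia and Biedermann \cite{MRB} reached data rates $R$ of 50 Hz to 330 Hz by recapturing the atoms in a magneto-optical trap (MOT). They measured sensitivities of $0.57$ to $36.7~\mu\mathrm{g}\rthz$ and projected $100~\mathrm{ng}\rthz$ at 100 Hz. Recapture has since been extended to two axes \cite{Rakholia} and to a grating MOT, which gives $0.55~\mu\mathrm{g}\rthz$ at 20 Hz and $6.31~\mu\mathrm{g}\rthz$ at 70 Hz \cite{Smith}. Warm vapor allows 10 kHz, at far lower sensitivity \cite{Warm}. All of these devices use three Raman pulses separated by a time $T$. With $N$ atoms and wavenumber $k$, projection noise prevents them from improving on $1/(2kT^2\sqrt{NR})$. In this letter, we give a sequence that provably passes this floor by a factor of ten from 50 Hz to 330 Hz, and we bound how far any sequence can go.

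When $T$ is fixed by the data rate, the natural remedy is large momentum transfer (LMT) \cite{McGuirk}. It has been demonstrated in thermal clouds with swept Raman pulses \cite{Kotru,Jaffe} and on a narrow line \cite{Rudolph}. Pulse optimization and losses have been analyzed scheme by scheme for Raman \cite{Saywell,Chrostoski,Ali} and lattice \cite{Alibabaei} atom optics. We build on dark-state momentum transfer \cite{Marte}, with which Weitz, Young and Chu delivered over 140 photon momenta \cite{Weitz}. The closest precedent is the interferometer of Featonby \textit{et al.} \cite{Featonby}, in which microwaves split the atoms and adiabatic transfer moves one component. Neither those ideas nor the leading-order loss of an adiabatic transfer \cite{Yuan} is new here. Our contributions are a guarantee for the complete sequence in a MOT-temperature cloud, with all nonadiabatic errors bounded, and a limit that does not depend on the scheme.

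The interferometer uses four levels of $^{87}$Rb. Three are ground states $\ket{F,m_F}$, namely $\ket0=\ket{2,2}$, $\ket1=\ket{1,1}$ and $\ket2=\ket{2,1}$. The fourth, $\ket3$, is the $F'=2$, $m_F=2$ state of the D1 line, with decay rate $\Gamma$. Two $\sigma^+$ fields counterpropagate along the bias field, which defines the $x$ axis, and couple $\ket1$ and $\ket2$ to $\ket3$. The D1 line has no other state with $m_F=2$ and none with $m_F=3$. Hence $\ket3$ is the only excited state reached, and $\ket0$ is dark. The two Rabi frequencies add in quadrature to $\Omega$, and we define $\gamma=\Omega^2/\Gamma$. The branching ratios to $\ket1$ and $\ket2$ are $1/2$ and $1/6$ \cite{Steck}, so the peak photon flux density is $\Phi=k^2\gamma/\pi$.

Each cycle begins with the atoms pumped into $\ket0$. Microwave pulses on $\ket0\leftrightarrow\ket1$ form a $\pi/2-\pi-\pi/2$ echo of duration $\tau=2T$. The same optical sequence is applied in both halves. It consists of $n\ge2$ transfers between $\ket1$ and $\ket2$ that each add momentum $2\hbar k$, a period of coasting, and $n$ transfers that remove the momentum again.

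In a transfer $\ket i\to\ket{i'}$, the field on $\ket i$ has Rabi frequency $\Omega\sin\vartheta$ and travels in the direction $s=\pm1$. The field on $\ket{i'}$ has Rabi frequency $\Omega\cos\vartheta$ and travels the opposite way. We take
\begin{equation}
\vartheta=\frac{\omega t}{2}-\frac{\sin2\omega t}{4},\qquad 0\le t\le t_0=\frac{\pi}{\omega},
\end{equation}
with $2nt_0\le T$. The lasers are tuned to one- and two-photon resonance with the nominal trajectory, including recoil and gravity. The quantity to be measured is the remaining constant acceleration $a$. Before the second and third microwave pulses, brief optical pumping empties $\ket2$ and $\ket3$ without affecting $\ket0$ or $\ket1$.

Our model treats this pumping and the microwave pulses as ideal and instantaneous. It neglects transverse motion and couplings detuned by the ground hyperfine splitting. The cloud is much wider than a wavelength, so we take it to be a mixture of plane waves with Gaussian velocities $v$ of zero mean and width $\sigma_v$.

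Every atom is detected, including those that have scattered. Spontaneous emission cannot create coherence between $\ket0$ and the other levels, because the cross terms between $\pi$ and $\sigma$ emission vanish on integration over the photon azimuth. That coherence therefore follows the no-emission evolution exactly. The final population of $\ket1$ is
\begin{equation}
P=\tfrac12\left[1+\mathrm{Re}(e^{i\varphi}C)\right],\qquad C=\overline{\langle\psi_1|\psi_2\rangle},
\end{equation}
where $\varphi$ is an adjustable microwave phase and the bar is the thermal average. Here $\psi_j$ is the unnormalized no-emission motional state of the arm that is driven in half $j$. At mid-fringe, the Fisher information per atom is $\mathcal F=|C|^2(\partial_a\arg C)^2$, and the sensitivity is $\sigma_s=(NR\mathcal F)^{-1/2}$.

The performance of the interferometer follows from one estimate. Suppose that
\begin{equation}
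k\sigma_v\le0.3\,\omega,\quad \gamma\ge\max(\Gamma,500\,\omega),\quad |a|\le a_m\equiv\frac{0.15\,\omega}{k\tau},
\label{hyp}
\end{equation}
and define $K=2knT(T-nt_0)$ and $L=3\pi n\omega/\gamma$. We will show that
\begin{gather}
C=e^{-iKa}(C_0+E),\qquad C_0\ge e^{-1.09L},\nonumber\\
|E|\le5.2\sqrt L\,\frac{\omega}{\Gamma}+0.01,
\label{main}
\end{gather}
with $C_0$ real. The contrast is thus at least $C_*=e^{-1.09L}-5.2\sqrt L\,\omega/\Gamma-0.01$. If $C_*>0$, then $\arg C$ stays within $\pi/2$ of $-Ka$, so it changes by at least $2Ka_m-\pi$ across $|a|\le a_m$. Averaged over this range,
\begin{equation}
\langle\sqrt{\mathcal F}\rangle_a\ge C_*K\left(1-\frac{\pi}{2Ka_m}\right).
\label{slope}
\end{equation}
The sensitivities quoted below use this average.

To prove Eq.~(\ref{main}), fix $v$ and let $u=v+at$. Relative to the idle arm, a state with extra momentum $Q$ has energy $uQ+Q^2/2m$, where $m$ is the atomic mass. The laser tuning removes the second term and leaves a phase common to both halves. A transfer couples $\ket{i,Q}$, $\ket{3,Q+s\hbar k}$ and $\ket{i',Q+2s\hbar k}$. After the common energy $u(Q+s\hbar k)$ is subtracted, these have energies $-\hbar\eta$, $0$ and $\hbar\eta$, with $\eta=sku$.

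Introduce the dark state $\ket D=\cos\vartheta\ket i-\sin\vartheta\ket{i'}$ and the bright state $\ket B=\sin\vartheta\ket i+\cos\vartheta\ket{i'}$. Writing the state as $d\ket D+b\ket B-if\ket3$ gives
\begin{align}
\dot d&=icd-\mu^*b,\nonumber\\
\dot b&=-icb+\mu d-\Omega f/2,\label{eom}\\
\dot f&=-\Gamma f/2+\Omega b/2,\nonumber
\end{align}
where $c=\eta\cos2\vartheta$, $\nu=\eta\sin2\vartheta$ and $\mu=\dot\vartheta+i\nu$. We use the trial solution
\begin{equation}
\dot d=\lambda d,\qquad b=\frac{2y}{\gamma},\qquad f=\frac2\Omega\left(y-\frac{2\zeta}{\gamma}\right),
\end{equation}
with $\lambda=ic-2|\mu|^2/\gamma$, $y=\mu d$ and $\zeta=\dot y+icy$. Both $\mu$ and $\dot\mu$ vanish at the ends of a transfer. The trial state is then a single ground state, and it joins continuously onto the next transfer.

The trial solution satisfies the first two lines of Eq.~(\ref{eom}) exactly. It misses the third by
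\begin{equation}
r=\frac2\Omega\left[\Big(1-\frac\Gamma\gamma\Big)\dot y-\frac\Gamma\gamma\,icy-\frac{2\dot\zeta}{\gamma}\right].
\label{res}
\end{equation}
This residual lies entirely in the decaying level. Let $z$ be the difference between the true and trial states on the whole momentum ladder, including all parasitic paths, and let $z_3$ be its excited part. The Hermitian terms preserve the norm, so
\begin{equation}
\frac{d\|z\|^2}{dt}\le-\Gamma\|z_3\|^2+2\|z_3\||r|\le\frac{|r|^2}{\Gamma}.
\label{err}
\end{equation}

We estimate $r$ in units where $\omega=1$, for atoms with $k|v|\le0.85$. The excluded atoms lie beyond $2.83\sigma_v$ and make up less than 0.5 percent of the cloud. For the others, Eq.~(\ref{hyp}) and $\tau\ge4\pi n$ give $|\eta|\le1$ and $|\dot\eta|\le0.01$. We have $\dot\vartheta=\sin^2t$, $\dot c=-2\nu\dot\vartheta+\dot\eta\cos2\vartheta$ and $\dot\nu=2c\dot\vartheta+\dot\eta\sin2\vartheta$. It follows that
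\begin{gather*}
|\dot c|\le2.01,\quad|\mu|\le\sqrt2,\quad|\dot\mu|\le2.25,\quad|\ddot\mu|\le6.37,\\
|\lambda|\le1.001,\quad|\lambda+ic|\le2.001,\quad|\dot\lambda+i\dot c|\le4.05 .
\end{gather*}
Write $\zeta=Zd$ with $Z=\dot\mu+(\lambda+ic)\mu$. Then $|Z|\le5.1$ and $|\dot Z|\le16.7$. Since $|d|\le1$, we obtain $|\dot\zeta|\le22$. Next,
\begin{equation*}
\frac{\dot y}{d}=\ddot\vartheta-c\nu+3ic\dot\vartheta+i\dot\eta\sin2\vartheta-\frac{2|\mu|^2\mu}{\gamma}.
\end{equation*}
Because $|c\nu|\le\eta^2/2$, the first three terms together have modulus at most $(1+10.25\eta^2)^{1/2}$. The same bound holds for $|cy|$. The first two terms of Eq.~(\ref{res}) form a convex combination, and the remainders total at most $0.01+50/\gamma$. Hence
\begin{equation}
|r|\le\frac2\Omega\left[(1+10.25\eta^2)^{1/2}+0.11\right].
\end{equation}
At every time $\overline{\eta^2}\le0.3^2+0.15^2=0.1125$, so the thermal rms of the bracket is below 1.58. Integrating Eq.~(\ref{err}) over the $2n$ transfers and restoring units shows that the rms error of either arm is below $2.6\sqrt L\,\omega/\Gamma$. Projection onto $\ket1$ and free evolution cannot increase it.

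The true and trial states have norm at most one. Replacing both arms by their trial states therefore changes $C$ by at most twice this error, plus 0.01 for the excluded atoms. This is the bound on $E$.

It remains to evaluate the trial overlap. Its modulus is $e^{-(\ell_1+\ell_2)/2}$, where $\ell_j=(4/\gamma)\int|\mu|^2dt$ over half $j$. Over one transfer, $\dot\vartheta^2$ averages to $3\omega^2/8$, and $\sin^22\vartheta$ averages to $[1-J_1(1)]/2<0.28$, with $J_1$ the Bessel function. Thus
\begin{equation*}
\overline{\ell_j}\le L\left(1+\tfrac83\times0.28\times0.1125\right)<1.09L,
\end{equation*}
and Jensen's inequality gives the bound on $C_0$.

With the common energy restored, the phase acquired in one half is $-\int u\tilde Q\,dt/\hbar$. Here $\tilde Q=Q+2s\hbar k\sin^2\vartheta$ is the mean extra momentum of the dark state. Since $\sin^2\vartheta$ averages to $1/2$ over a transfer, $\int\tilde Q\,dt=mX$ with $X=(2\hbar k/m)\,n(T-nt_0)$. The two halves differ only in that $u$ has grown by $aT$. Their phase difference is therefore $-maTX/\hbar=-Ka$ for every $v$, which completes the proof. Note that $K$ does not depend on $\gamma$, while $C_*$ increases with it. If the common intensity of the beams varies across the cloud, the result holds with the smallest $\gamma$.

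For a concrete example, consider the 100 Hz operating point of Ref.~\onlinecite{MRB}, with $T=3.415$ ms and $N=2\times10^5$ atoms at $5.5~\mu$K. The atomic parameters are $\sigma_v=22.9$ mm/s, $k=7.904\times10^6~\mathrm{m^{-1}}$ and $\Gamma=3.61\times10^7~\mathrm{s^{-1}}$. We choose $t_0=5~\mu$s and $\gamma=3.6\times10^8~\mathrm{s^{-1}}$. The peak intensity is then $179~\mathrm{mW/cm^2}$, about that of the trapping light in the experiment. Equation~(\ref{hyp}) holds, since $k\sigma_v=0.29\,\omega$ and $\gamma=573\,\omega$. For $n=16$ we find $L=0.263$, $C_*=0.694$ and $K=2880~\mathrm{s^2/m}$. Equation~(\ref{slope}) then guarantees $11.5~\mathrm{ng}\rthz$. A perfect three-pulse interferometer, with every atom participating at unit contrast, would reach $121~\mathrm{ng}\rthz$.

\begin{table}
\caption{\label{tab}Guaranteed performance in the model, for $N=2\times10^5$, $5.5~\mu$K, $t_0=5~\mu$s and $179~\mathrm{mW/cm^2}$. The last three rows are sensitivities in $\mathrm{ng}\rthz$. The three-pulse floor assumes 780 nm light. Only the last row includes technical noise.}
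\begin{ruledtabular}
\begin{tabular}{lccc}
Data rate $R$ (Hz) & 50 & 100 & 330\\
\hline
$T$ (ms) & 7.5 & 3.415 & 0.45\\
$n$ & 16 & 16 & 26\\
$K$ ($\mathrm{s^2/m}$) & 14075 & 2880 & 59.2\\
$C_*$ & 0.694 & 0.694 & 0.558\\
$a_m$ ($\mathrm{m/s^2}$) & 0.79 & 1.74 & 13.2\\
$X$ (mm) & 1.37 & 0.62 & 0.10\\
\hline
This sequence & 3.4 & 11.5 & 382\\
Three-pulse floor & 35.6 & 121 & 3850\\
Measured \cite{MRB} & 570 & 1600 & 36700\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} extends the calculation to both ends of the range, keeping the duty cycles of Ref.~\onlinecite{MRB}. The gain over the three-pulse floor exceeds ten at each rate. Both arms end displaced by $X$. If $X$ is directed upward, the net displacement including free fall is below 0.4 mm in all three cases, which is less than the size of the cloud.

A rough estimate indicates the advantage over ordinary Raman LMT with the same $\gamma$. A square $\pi$ pulse of length $t$ loses about $2\pi^2/(\gamma t)$ to scattering and $(2kvt/\pi)^2$ to the Doppler shift. With $M$ pulses per arm, the thermally averaged gain is about
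\begin{equation*}
\frac M2\,e^{-2\pi^2M/\gamma t}\left[1+8M(k\sigma_vt/\pi)^2\right]^{-1/2},
\end{equation*}
which peaks near 3 for our parameters. This estimate is not a proof, and shaped pulses can do better. What holds for every pulse shape is the following limit.

Let uncorrelated atoms be illuminated during $0\le t\le\tau$ by classical plane waves along $\pm x$, near electric-dipole transitions of wavenumber $k$. The total photon flux density never exceeds $\Phi$. The level structure, detunings, phases, polarizations and envelopes are arbitrary, and any spatially uniform control fields may be added. The cloud is a mixture of wave packets whose centers have independent Gaussian spreads $\sigma_x$ and $\sigma_v$. At the end, internal-state populations are counted without spatial resolution.

We assume that an atom carries no signal once it has emitted spontaneously. Either (a) it goes undetected, and the atom number is Poissonian, or (b) it enters each of two ports with equal probability, and the device is read at mid-fringe. Our interferometer is of type (b). In case (a),
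\begin{equation}
\sqrt{\mathcal F}\le\sqrt{\frac{e\kappa\tau^5}{720}}+\sqrt{\mathcal F_c},\qquad
\mathcal F_c=\frac{\tau^2}{4\sigma_v^2}+\frac{\tau^4}{144\sigma_x^2},
\label{limit}
\end{equation}
where the coupling constant $\kappa$, defined below, never exceeds $12\pi\Phi$. In case (b), the factor $e$ is replaced by $e/2$. Analogous trade-offs between signal and scattering are known for the optical detection of atoms \cite{Hope} and for dose-limited phase estimation \cite{Koppell}. We know of no earlier statement of Eq.~(\ref{limit}).

For the proof, write the no-emission Hamiltonian as $H_0+\hbar(V+V^\dagger-iG)/2$. The Hermitian part $H_0$ contains the kinetic energy and the uniform controls, $G$ is the decay matrix, and $V=V_+e^{ikx}+V_-e^{-ikx}$ excites the atom. Let $\kappa$ be a constant for which $V'V'^\dagger\le\kappa G$, where $V'=\partial_xV$.

In terms of the raising part $\mathbf p$ of the dipole operator, $G=(k^3/3\pi\epsilon_0\hbar)\sum_jp_jp_j^\dagger$. A wave of amplitude $\mathcal E_\pm$ and polarization $\mathbf e_\pm$ has $V_\pm=\mathcal E_\pm\,\mathbf e_\pm\!\cdot\mathbf p/\hbar$ and flux density $\Phi_\pm=\epsilon_0|\mathcal E_\pm|^2/2\hbar k$. The Cauchy--Schwarz inequality gives $V_\pm V_\pm^\dagger\le(6\pi/k^2)\Phi_\pm G$. Therefore
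\begin{equation*}
V'V'^\dagger\le6\pi\left(\sqrt{\Phi_+}+\sqrt{\Phi_-}\right)^2G\le12\pi\Phi\,G .
\end{equation*}

In the frame of the freely moving atoms, the light pattern is displaced by $-at^2/2$. A Galilean transformation leaves the measured populations unchanged and reduces this displacement to $-aq(t)$, where
\begin{equation}
q=\frac{t^2}{2}-\frac{\tau t}{2}+\frac{\tau^2}{12},\qquad\int_0^\tau q^2dt=\frac{\tau^5}{720}.
\end{equation}
It also shifts the initial position and velocity distributions by amounts of magnitude $a\tau^2/12$ and $a\tau/2$. The Fisher information in these shifts is $\mathcal F_c$.

Now fix one wave packet in the new frame. Let $\psi$ be its no-emission state, and let $\chi=\partial_a\psi$. Define $W=\|\psi\|^2$, $Y=\|\chi\|^2$, $\alpha=\|G^{1/2}\chi\|$, $\beta=\|G^{1/2}\psi\|$ and $h=\sqrt\kappa\,|q|$. The equation for $\chi$ has the source $-iq(V'+V'^\dagger)\psi/2$. By the definition of $\kappa$, $|\bra\chi V'\ket\psi|\le\alpha\sqrt{\kappa W}$ and $|\bra\chi V'^\dagger\ket\psi|\le\beta\sqrt{\kappa Y}$. Hence
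\begin{equation}
\dot W=-\beta^2,\qquad\dot Y\le-\alpha^2+h\left(\alpha\sqrt W+\beta\sqrt Y\right).
\end{equation}
For any $\rho>0$, completing the squares in $\alpha$ and $\beta$ gives
\begin{equation}
\frac{d}{dt}(W+\rho Y)\le\frac{\rho h^2}{4}(W+\rho Y).
\end{equation}
Initially $W=1$ and $Y=0$. At time $\tau$ we therefore have $W+\rho Y\le e^{\rho S/4}$, with $S=\kappa\tau^5/720$.

In case (a), the outcome probabilities are $P_j=\bra\psi\Pi_j\ket\psi$ for positive operators with $\sum_j\Pi_j\le1$. The information is $\sum_j(\partial_aP_j)^2/P_j\le4Y$, and the choice $\rho=4/S$ gives $4Y\le eS$. In case (b), $2P-1=\bra\psi\Sigma\ket\psi$ for a Hermitian $\Sigma$ with $\|\Sigma\|\le1$. Thus $4(\partial_aP)^2\le4WY\le(W+\rho Y)^2/\rho$, and the choice $\rho=2/S$ bounds this by $eS/2$.

Finally, average over wave packets. The derivative of each averaged probability has one part from the evolution and one from the shift of the initial distribution. The Cauchy--Schwarz inequality bounds the first by the single-packet result and the second by $\mathcal F_c$. The triangle inequality then gives Eq.~(\ref{limit}).

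The cloud term is negligible here: at 330 Hz, $\sqrt{\mathcal F_c}\approx0.02~\mathrm{s^2/m}$, against more than $100~\mathrm{s^2/m}$ for the first term. Dropping it and using $12\pi e/720<1/7$, we obtain
\begin{equation}
\sigma_s\ge\left(\frac{7}{NR\,\Phi\,\tau^5}\right)^{1/2}.
\label{flux}
\end{equation}
The atomic mass, linewidth and detuning have all dropped out. Under the stated assumptions, the limit covers Raman, Bragg, Bloch and single-photon atom optics alike. In particular, a phase that grows as $T^3$ \cite{McDonald} cannot yield a sensitivity that keeps improving as $T^{-3}$ at fixed intensity.

For the 330 Hz parameters, Eq.~(\ref{flux}) gives $16~\mathrm{ng}\rthz$. The two running waves of our scheme have $\kappa=k^2\gamma=\pi\Phi$. With these couplings and readout (b), the limit is $79~\mathrm{ng}\rthz$, and the guaranteed sensitivity is within a factor of 4.9 of it.

A fixed ratio persists as the intensity and time are varied. Suppose that $\gamma\ge\Gamma$, $\gamma T\ge10^5$ and $28(k\sigma_v)^2T\le\gamma\le\Gamma^2T/250$. Choose $\omega=(0.4\gamma/T)^{1/2}$ and $n=\lfloor\omega T/3\pi\rfloor$. The first two conditions of Eq.~(\ref{hyp}) then hold, with $L\le0.4$, $\omega/\Gamma\le0.04$ and $0.317<nt_0/T\le1/3$. It follows that $C_*>0.5$, $K>0.087\,k(\gamma T^5)^{1/2}$ and $Ka_m\ge420$. Equations~(\ref{slope}) and (\ref{limit}) give
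\begin{equation}
0.043\le\frac{\langle\sqrt{\mathcal F}\rangle_a}{k(\gamma T^5)^{1/2}}\le0.25,
\end{equation}
apart from the cloud term. The scaling $\sigma_s\propto(NR\Phi\tau^5)^{-1/2}$ is therefore optimal throughout this window. We have not determined the best constant, and another scheme may improve on ours within the remaining gap.

Several effects outside the model would have to be controlled in an experiment, and we give only estimates for them. The most serious is magnetic, because the microwave transition shifts by 2.1 MHz/G. The echo cancels a static uniform field, but a gradient produces a bias. A change of $1~\mu$G between the two halves is already comparable to projection noise at 330 Hz. The fraction of light in the wrong polarization must be well below $10^{-5}$ to keep $\ket0$ dark. The neglected hyperfine couplings scatter a few percent of the atoms and cause light shifts of up to $2.3\times10^5~\mathrm{s^{-1}}$. Their phase cancels only if an atom sees the same intensity in both halves.

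The beam directions must also be switched in much less than $t_0$. Optical path noise, the largest noise source identified in Ref.~\onlinecite{MRB}, is amplified along with the signal and must be reduced separately. Lastly, we have assumed the atom number and dead time of that experiment. We have not modeled the recapture of atoms that scatter during the sequence.

In conclusion, we have shown within a four-level model that a dark-state spin echo passes the three-pulse projection-noise floor by a factor of ten from 50 Hz to 330 Hz, using a $5.5~\mu$K cloud and MOT-level intensity. The guaranteed sensitivities lie about two orders of magnitude below the values measured at those rates, although they remain to be demonstrated. We have also shown that spontaneous emission limits the sensitivity of light-pulse accelerometers through the single combination $NR\Phi\tau^5$, and that the echo attains this scaling. At 330 Hz and the same atom number, intensity and interrogation time, no sequence covered by that limit can improve on the guarantee by more than a factor of 24.

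\end{document}
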